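# Noise stability and half-spaces: a proof by clipping and four points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Neeman proved that a set is noise stable if and only if its random restrictions are correlated with half-spaces. We give a self-contained proof of about one page, with explicit constants, for the discrete cube and Gaussian space at once. One direction follows by clipping an affine approximation to $[0,1]$. The other follows by evaluating a half-space at four random points, which also proves Peres's noise sensitivity bound in a few lines.

## 1. The theorem

Let $\Omega$ be either $\{-1,1\}^n$ with the uniform measure or $\mathbb R^n$ with the standard Gaussian measure. The functions $f,g$ below are measurable maps $\Omega\to[0,1]$, so their variances are at most $1/4$. A *half-space* is a function $h(x)=\mathbf 1\{\langle a,x\rangle\le b\}$. Put

$$M(f)=\sup_{h\text{ a half-space}}\operatorname{Cov}(f,h)\in[0,\tfrac14].$$

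**Noise.** Two random points $x,y$, each with the law of $\Omega$, are *$\rho$-correlated* if the pairs $(x_i,y_i)$ are independent and $\mathbb E x_iy_i=\rho$. In the Gaussian case we also require them to be jointly Gaussian. For $0\le\rho\le1$ put

$$T_\rho f(x)=\mathbb E[f(y)\mid x],\qquad P_t=T_{e^{-t}},\qquad V_f(\rho)=\operatorname{Cov}(f(x),f(y)).$$

**Restrictions.** A *$p$-restriction* is the following random map $R:\Omega\to\Omega$.

- On the cube, each coordinate is independently left free with probability $p$, and is otherwise fixed to a uniform random sign.
- In Gaussian space, $R(x)=\sqrt p\,x+\sqrt{1-p}\,Y$, where $Y$ is standard Gaussian.

Write $f_R=f\circ R$. In the notation of [MN], $f_Z$ with $Z\sim\mu_s$ is the cube case with $p=e^{-s}$, and $f_{t,Y}$ is the Gaussian case with $p=1-e^{-2t}$.

**Theorem 1 (Mossel–Neeman).** *For any family $\mathcal F$ of such functions, in any dimensions, the following are equivalent.*

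1. *There are $t,c>0$ such that $\operatorname{Var}(P_tf)\ge c$ for all $f\in\mathcal F$.*
2. *There are $p,\varepsilon\in(0,1)$ such that $\Pr[M(f_R)\ge\varepsilon]\ge\varepsilon$ for all $f\in\mathcal F$, where $R$ is a $p$-restriction.*

For indicators of a sequence of sets, this gives the main theorem of [MN], Theorem 1.1, and its Gaussian version, Theorem 1.3. (All references to [MN] are to the arXiv version.) Taking $\mathcal F$ to be a tail of the sequence gives the equivalence with "for all large $i$" on both sides. Taking a subsequence gives it with "for infinitely many $i$" on both sides. The wording of [MN] mixes these two quantifiers. They must match, as one sees by alternating $\{x_1\ge0\}$ with the empty set.

We prove the following quantitative form.

**Theorem 2.** *Let $R$ be a $p$-restriction with $0<p<1$, and let $q=1-p$. For every $f$ and every $\delta\in[0,1]$,*

$$\mathbb E\,M(f_R)\ \ge\ \frac{p}{2q}\,V_f(q),\tag{A}$$

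$$4\,\mathbb E\big[M(f_R)^2\big]\ \le\ V_f(1-p\delta)-V_f(q)+\sqrt\delta.\tag{B}$$

## 2. Previous work and what is new

Benjamini, Kalai and Schramm [BKS] proved that monotone sets are noise stable exactly when they are correlated with half-spaces. Theorem 1 is the extension of that result to general sets. The only complete proof of it that I know is in [MN]. That proof treats the two spaces separately and has three ingredients.

**(a) Degree-one weight gives a correlated half-space.** On the cube, [MN] smooth the function, prove a Khintchine-type inequality from Hoeffding's bound, optimize the smoothing time, and remove the smoothing by a further lemma. Keller and Klein [KK, Theorem 1.8] later obtained the sharp bound $M(f)\ge c\sqrt{W/\log(e/W)}$ for Boolean functions on the cube with degree-one weight $W$.

**(b) Half-spaces are uniformly noise stable.** Here [MN] cite Peres [P] for the cube and Ledoux [L] for Gaussian space. Peres's proof, and its textbook form [O, §5.5], randomly partition the coordinates into about $1/\delta$ blocks. They then bound the total influence of a threshold function of the block signs.

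**(c) Restrictions move weight to lower degrees.** This is standard. Identity (4) below appears in [MN] for Gaussian space and in [BBKLMM, Lemma 4.5] for product spaces.

What is new is the treatment of (a) and (b), where the work lies.

- For (a), Lemma 3 uses only the fact that clipping improves an approximation. It needs no smoothing, no moment or tail inequality, and no choice of parameter. For small $W$ its bound is weaker than that of [KK], but it gives the full quantitative theorem of [MN].
- For (b), Lemma 4 proves the required stability by one application of Cauchy–Schwarz. It needs no partition into many blocks, no influences and no Gaussian perimeter. It keeps Peres's observation that the altered coordinates alone determine the direction in which a half-space can change. I have not found this four-point argument in the literature.

The same lines serve both spaces, and one identity lifts both lemmas to restrictions. The error exponent in the converse also improves from $1/4$ to $1/2$.

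Rounding an approximation at a random threshold, as in Lemma 3, is a familiar device in learning theory; see [KKMS]. As I recall it, the proof in [KK] also averages over thresholds, together with a tail estimate.

Section 3 is the entire proof. Section 4 translates Theorem 2 into the parameters of [MN]. Section 5 is a supplement showing that restrictions cannot be omitted.

## 3. The proof

The only background needed is the orthogonal expansion $f=\sum_{k\ge0}f_k$ by Fourier–Walsh or Hermite degree. In it, $f_0+f_1$ is affine and $T_\rho f_k=\rho^kf_k$ [O, Chapters 2 and 11]. Thus

$$V_f(\rho)=\sum_{k\ge1}\rho^k\|f_k\|_2^2,\qquad \operatorname{Var}(T_\rho f)=V_f(\rho^2).\tag{1}$$

Comparing terms gives, for $\lambda,\rho\in[0,1]$ and $0<q<1$,

$$V_f(\lambda\rho)\le\lambda V_f(\rho),\qquad V_f(\rho)\le\rho/4,\qquad V_f(q)\le qV_f'(q).\tag{2}$$

**Lemma 3 (clipping).** $V_g'(0)\le 2M(g)$.

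*Proof.* Let $L=g_0+g_1$, and clip it to $[0,1]$:

$$\psi=\min(1,\max(0,L))=\int_0^1\mathbf 1\{L\ge u\}\,du.$$

This is an average of half-spaces, so $\operatorname{Cov}(g,\psi)\le M(g)$. Since $g$ takes values in $[0,1]$, we have $|g-\psi|\le|g-L|$ pointwise. Therefore

$$\operatorname{Var}g-2\operatorname{Cov}(g,\psi)\le\operatorname{Var}(g-\psi)\le\mathbb E(g-L)^2=\operatorname{Var}g-V_g'(0).\qquad\square$$

**Lemma 4 (four points).** *For $\delta\in[0,1]$, $\ 4M(g)^2\le V_g(1-\delta)+\sqrt\delta$.*

*Proof.* Define four random vectors $A,A',B,B'$.

- On the cube, let $I$ contain each coordinate independently with probability $\delta$. Given $I$, fill $A,A'$ with independent uniform signs outside $I$, and $B,B'$ with independent uniform signs on $I$. All other entries are zero.
- In Gaussian space, take independent $A,A'\sim N(0,(1-\delta)\mathrm{Id})$ and $B,B'\sim N(0,\delta\,\mathrm{Id})$.

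Each of $A+B$, $A+B'$, $A'+B$, $A'+B'$ has the law of $\Omega$. Two of these points are $(1-\delta)$-correlated if they share the first summand, $\delta$-correlated if they share the second, and independent if they share neither.

For a half-space $h=\mathbf 1\{\langle a,\cdot\rangle\le b\}$, put

$$D=h(A+B)-h(A+B'),\qquad D'=h(A'+B)-h(A'+B').$$

Both are nonnegative if $\langle a,B\rangle\le\langle a,B'\rangle$, and both are nonpositive otherwise. So $|D||D'|=DD'$. Given $B,B'$ (which on the cube determine $I$), the variables $D,D'$ are independent and identically distributed. Hence

$$(\mathbb E|D|)^2\le\mathbb E\Big[\mathbb E\big(|D|\ \big|\ B,B'\big)^2\Big]=\mathbb E[DD']=2V_h(\delta)\le\delta/2.\tag{3}$$

For the last equality, expand $DD'$: the two positive terms involve $\delta$-correlated points, and the two negative terms involve independent points.

Now let $x=A+B$ and $y=A+B'$. Since $h(x)=h(y)+D$ and $\mathbb ED=0$,

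$$\operatorname{Cov}(g,h)=\operatorname{Cov}(T_{1-\delta}g,h)+\mathbb E\big[(g(x)-\tfrac12)D\big]\le\tfrac12\sqrt{V_g(1-\delta)}+\tfrac12\sqrt\delta,$$

by Cauchy–Schwarz and (1)–(3). Take the supremum over $h$, and write $M=M(g)\le\frac14$. Then

$$V_g(1-\delta)\ge(2M-\sqrt\delta)_+^2\ge4M^2-4M\sqrt\delta\ge4M^2-\sqrt\delta.\qquad\square$$

**Proof of Theorem 2.** If $x,y$ are $\rho$-correlated and independent of $R$, then $R(x),R(y)$ are $(q+p\rho)$-correlated. So

$$\mathbb E[f_R(x)f_R(y)]=V_f(q+p\rho)+(\mathbb Ef)^2.$$

Subtracting the case $\rho=0$ gives

$$\mathbb E\,V_{f_R}(\rho)=V_f(q+p\rho)-V_f(q).\tag{4}$$

For (B), apply Lemma 4 to $f_R$, average over $R$, and use (4) with $\rho=1-\delta$.

For (A), divide (4) by $\rho$ and let $\rho\downarrow0$. Bounded convergence applies by (2). With Lemma 3 and (2), this gives

$$2\,\mathbb EM(f_R)\ge\mathbb E\,V_{f_R}'(0)=pV_f'(q)\ge\frac pq\,V_f(q).\qquad\square$$

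**Proof of Theorem 1.** Assume statement 1. Take $q=e^{-2t}$, $p=1-q$ and $\varepsilon=pc/(4q)$. By (1) and (A),

$$2\varepsilon\le\mathbb EM(f_R)\le\varepsilon+\Pr[M(f_R)\ge\varepsilon],$$

which gives statement 2.

Assume statement 2, so that $\mathbb E[M(f_R)^2]\ge\varepsilon^3$. Define $t>0$ by $e^{-2t}=1-p\varepsilon^6$. Then (B) with $\delta=\varepsilon^6$ gives

$$\operatorname{Var}(P_tf)=V_f(1-p\varepsilon^6)\ge3\varepsilon^3.\qquad\square$$

## 4. The quantitative statements of Mossel and Neeman

**The forward bounds.** In Gaussian space, (A) with $q=e^{-2t}$ reads

$$\mathbb EM(f_{t,Y})\ge\tfrac12(e^{2t}-1)\operatorname{Var}(P_tf).$$

This is [MN, Theorem 2.1] with $c=\frac12$.

On the cube, take $q=e^{-t}$. By (2), $V_f(e^{-t})\ge e^tV_f(e^{-2t})$. So (A) gives

$$\mathbb EM(f_R)\ge\tfrac12(e^{2t}-e^t)\operatorname{Var}(P_tf)\ge\tfrac14(e^{2t}-1)\operatorname{Var}(P_tf).$$

This is [MN, Theorem 3.1] with $c=\frac14$.

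**The converse bounds.** For $0<r<s$, take $p=1-e^{-2s}$ and $p\delta=1-e^{-2r}$. In both spaces (B) becomes

$$\operatorname{Var}(P_rf)-\operatorname{Var}(P_sf)\ \ge\ 4\,\mathbb E\big[M(f_R)^2\big]-\left(\frac{1-e^{-2r}}{1-e^{-2s}}\right)^{1/2}.\tag{5}$$

For functions with values in $[-1,1]$, rescaling multiplies the last term by $4$.

The argument of [MN] yields (5) with the larger error $C(\cdots)^{1/4}$. Their Theorems 2.8 and 3.12 are printed with $(1-e^{-2(s-r)})\operatorname{Var}(P_rf)$ on the left and, on the cube, with $p=e^{-s}$. The change of the left side uses the Poincaré inequality in the wrong direction, and the printed forms are false.

To see this, take $f=\mathbf 1\{x_1\ge0\}$. Every $f_R$ is a half-space, so $M(f_R)=\operatorname{Var}f_R$. Letting $r\to0$ in the printed inequality would give

$$4\,\mathbb E\big[(\operatorname{Var}f_R)^2\big]\le s/2.$$

On the cube the left side is $e^{-s}/4$. In Gaussian space, $\operatorname{Var}f_R$ exceeds a positive constant when $|Y_1|\le\sqrt{p/q}$, an event whose probability has order $\sqrt s$ for small $s$. In both cases the inequality fails as $s\to0$. Inequality (5) is the corrected statement, with a better exponent.

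## 5. Supplement: restrictions are necessary

This section is not needed for Theorems 1 and 2. Mossel and Neeman construct noise stable subsets of the cube with $M=O(n^{-1/400})$. Their proof uses the Littlewood–Offord inequality, the Berry–Esseen theorem and an invariance principle. The four-point argument gives $O(n^{-1/4})$ for a different example.

First note that, on the cube, the bound in (3) holds for *any* random set $I$ with $\Pr[j\in I]\le\delta$ for every $j$. Indeed, the same argument and expansion give

$$(\mathbb E|D|)^2\le\mathbb E[DD']=2\sum_{S\ne\emptyset}\Pr[S\subseteq I]\,\hat h(S)^2\le\delta/2.\tag{6}$$

So resampling such a set of coordinates, chosen independently of the input, changes the value of a half-space with probability at most $\sqrt{\delta/2}$.

**Proposition 5.** *For odd $m$, let $f(u,v)=\mathbf 1\{\sum_{j=1}^mu_jv_j>0\}$ on $\{-1,1\}^{2m}$. Then*

$$V_f(\rho)\ge\tfrac14-\tfrac12\sqrt{(1-\rho^2)/2}\qquad\text{and}\qquad M(f)\le m^{-1/4}.$$

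*Proof.* For $\rho$-correlated inputs $x,y$ we have $V_f(\rho)=\frac14-\frac12\Pr[f(x)\ne f(y)]$. The corresponding vectors of products $(u_jv_j)_j$ are $\rho^2$-correlated, and $f$ is a half-space in these products. So (3) gives the first bound.

For the second, take independent $K,K'\sim\mathrm{Bin}(m,\frac12)$, a uniform permutation $\pi$ of $\{1,\dots,m\}$, and a uniform $u\in\{-1,1\}^m$. Put $\sigma_j=1$ if $\pi(j)\le K$, and $\sigma_j=-1$ otherwise. Define $\sigma'$ in the same way from $K'$.

With coordinatewise products, the points $x=(u,\sigma u)$ and $x'=(u,\sigma'u)$ are both uniform. The value $f(x)$ depends only on $K$, while $x'$ is independent of $K$.

Let $I=\{j:\sigma_j\ne\sigma_j'\}$. Let $x^0\in\mathbb R^{2m}$ be obtained from $x$, or equally from $x'$, by setting the pairs indexed by $I$ to zero. Extend a given half-space $h$ to $\mathbb R^{2m}$ by its formula. Since $(x,x^0)$ and $(x',x^0)$ have the same law,

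$$\operatorname{Cov}(f,h)=\mathbb E\big[(f(x)-\tfrac12)(h(x)-h(x'))\big]\le\Pr[h(x)\ne h(x^0)].$$

Condition on $\sigma$ and $K'$. Then $h(x)$ is a half-space in $u$, and $I$ is independent of $u$. We claim that each $j$ lies in $I$ with probability at most

$$\delta=\tfrac2m\left(\left|K-\tfrac m2\right|+\left|K'-\tfrac m2\right|\right).$$

If $K'<K$, then $I$ is a uniform $(K-K')$-subset of $\{j:\sigma_j=1\}$, so the probability is at most $1-K'/K$. This is at most $2(K-K')/m$ when $K\ge m/2$, and at most $1-2K'/m$ otherwise. Both are at most $\delta$. The case $K'>K$ is the same with $m-K$ and $m-K'$. If $K'=K$, then $I$ is empty.

Condition further on $I$ and on $u$ outside $I$, and let $\theta$ be the probability that $h(x)\ne h(x^0)$. Negating $u$ on $I$ reflects $x$ through $x^0$. A half-space cannot separate $x^0$ from both $x$ and its reflection, so $\theta\le\frac12$. Resampling $u$ on $I$ therefore changes $h(x)$ with probability $2\theta(1-\theta)\ge\theta$.

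Averaging and applying (6) gives

$$\operatorname{Cov}(f,h)\le\mathbb E\sqrt{\delta/2}\le\sqrt{\mathbb E\delta/2}\le m^{-1/4},$$

because $\mathbb E|K-\frac m2|\le\sqrt m/2$. $\square$
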